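\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\rn}[1]{\uppercase\expandafter{\romannumeral#1}}
\newcommand{\omax}{\overline{\max}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textbf{Proof.} \ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\begin{document}
\title{A Soliton Expression of the General Solution to the Ultradiscrete Toda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every real solution to the ultradiscrete Toda equation on the infinite lattice is shown to be given by one formula of multi-soliton type with countably many modes. No decay, periodicity or boundedness is assumed. For localized initial values, the formula reduces to Nagai's permanent-type expression with a static background, and its parameters are unique and computable. The solutions covered by Nagai's original expression are characterized exactly.
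\end{abstract}

\section{Introduction}
Ultradiscretization replaces sum and product by maximum and sum through the limit
\begin{equation}
  \lim_{\epsilon\to+0}\epsilon\log(e^{x/\epsilon}+e^{y/\epsilon})=\max(x,y),
\end{equation}
and it turns discrete soliton equations into cellular automata \cite{TTMS}. From Hirota's discrete Toda equation \cite{Hirota77} it produces the ultradiscrete Toda equation \cite{MSTTT},
\begin{equation} \label{eq:u}
\fl u_{n+1}^m-2u_n^m+u_{n-1}^m=w_n^{m+1}-2w_n^m+w_n^{m-1},
  \qquad w_n^m=\max(0,u_n^m-L),
\end{equation}
where $L>0$. We regard $m\in\Z$ as space and $n\in\Z$ as time. With $u_n^m=f_n^{m+1}-2f_n^m+f_n^{m-1}$, the bilinear form is
\begin{equation} \label{eq:f}
  f_{n+1}^m+f_{n-1}^m=\max(2f_n^m,\ f_n^{m+1}+f_n^{m-1}-L).
\end{equation}
Any two real sequences $f_0^m$, $f_1^m$ determine one solution to (\ref{eq:f}) on $\Z^2$, and every solution to (\ref{eq:u}) arises in this way.

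Two expressions of the $N$-soliton solution are known. Let $p_1\ge\dots\ge p_N>0$, $\varepsilon_i=\pm1$, $d_i\in\R$ and
\begin{equation} \label{eq:param}
\fl q_i=\max(0,p_i-L),\qquad s_i(m,n)=p_im-\varepsilon_iq_in+d_i,\qquad
  A_{ij}=p_j+\varepsilon_i\varepsilon_jq_j .
\end{equation}
The perturbation form \cite{MSTTT}, called `type \rn1' in \cite{Nagai}, is
\begin{equation} \label{eq:type1}
  f_n^m=\max_{\mu_i=0,1}\Bigl(\sum_{i=1}^N\mu_is_i-\sum_{i<j}\mu_i\mu_jA_{ij}\Bigr).
\end{equation}
Following the work of Takahashi and Hirota on the ultradiscrete KdV equation \cite{TH}, Nagai \cite{Nagai} found an equivalent expression of permanent type, `type \rn2'. It is $\frac12\omax(|s_1|,\dots,|s_N|)$, where
\begin{equation} \label{eq:omax}
\fl \omax(\varphi_1,\dots,\varphi_N)=\max_{\pi}\sum_{k=1}^N
  \varphi_{\pi_k}(m+k-1,\ n-\varepsilon_{\pi_1}-\dots-\varepsilon_{\pi_{k-1}})
\end{equation}
and $\pi$ runs over all permutations. Nagai also asked for a proof of such solutions by an ultradiscrete identity. Nagai and Takahashi \cite{NT} later gave a Pl\"ucker relation for permanents with entries $|y_i+jr_i|$ and applied it to the ultradiscrete KP and two-dimensional Toda equations.

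These solutions are special. For example, they exclude Hirota's static solutions with negative $u$ \cite{Hirota09}. Formulae of soliton type for all initial values have since been found under various boundary conditions. The closest result is that of Iwao and Nagai \cite{IN}, who obtained a tropical permanent solution to (\ref{eq:u}) on a finite lattice with open ends. The periodic Toda lattice of box and ball type is solved by tropical theta functions \cite{IT}. For the ultradiscrete KdV equation, real initial values of finite support are resolved into solitons and a background \cite{WNSRG,NGW}. Nakata \cite{Nakata13} constructed a class of solutions to that equation which contains both soliton and pseudo-periodic solutions.

Results without such boundary conditions are of a different kind. Each value of a solution can be written in terms of the initial values by paths or matchings \cite{Speyer,KT}. Bi-infinite solutions of box and ball type are constructed by path encodings in \cite{CST}. Soliton decompositions are given for box and ball configurations of density below $1/2$ in \cite{FNRW} and for continuous box and ball systems in \cite{ABFG}. To our knowledge, no multi-soliton formula covering all solutions on the infinite lattice has been given.

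In this paper we give such a formula and call it `type \rn3'. Our main result, Proposition~\ref{prop:main}, states that \emph{a real function on $\Z^2$ satisfies (\ref{eq:f}) if and only if it is of type \rn3}. One set of parameters describes the solution at all places and times, and the time evolution is a linear motion of the phases.

Section~\ref{sec:new} defines type \rn3 and relates it to types \rn1 and \rn2. Section~\ref{sec:direct} shows that it solves the equation, using an identity valid for arbitrary ultradiscrete permanents. Section~\ref{sec:general} proves the converse. Section~\ref{sec:ivp} computes the parameters from initial values and treats bounded integer, step-like and localized initial values. Section~\ref{sec:conc} concludes the paper, and two parts of the proof are placed in the appendices.

\section{New type of solution} \label{sec:new}
We put $g_n^m=f_n^m-\frac L2m(m-1)$, so that (\ref{eq:f}) becomes
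\begin{equation} \label{eq:g}
  g_{n+1}^m+g_{n-1}^m=\max(2g_n^m,\ g_n^{m+1}+g_n^{m-1}),
\end{equation}
or equivalently $g_{n+1}^m-2g_n^m+g_{n-1}^m=w_n^m$. We also use $v_n^m=g_{n+1}^{m+1}-g_{n+1}^m-g_n^{m+1}+g_n^m$. For a solution it satisfies
\begin{equation} \label{eq:uv}
  u_{n+1}^m-u_n^m=v_n^m-v_n^{m-1},\qquad v_n^m-v_{n-1}^m=w_n^{m+1}-w_n^m .
\end{equation}
For a function of one integer variable, $\phi''(x)$ means $\phi(x+1)-2\phi(x)+\phi(x-1)$.

A \emph{mode} is a pair $(\lambda,c)$ of real numbers. A \emph{family} $S$ is an at most countable collection of modes $(\lambda_i,c_i)$, each with a sign $\sigma_i=\pm1$. Repeated modes are allowed. A \emph{configuration} is a vector $\nu=(\nu_i)_{i\in S}$ with $\nu_i\in\{0,\sigma_i\}$ and with finitely many nonzero entries. Its \emph{charge} is $[\nu]=\sum_i\nu_i$. We write $e_i$ for the $i$th unit vector and define
\begin{equation} \label{eq:H}
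\fl H_n(\nu)=\sum_i\nu_i(c_i+\lambda_in)+\frac12\sum_{i,j}\nu_i\nu_j|\lambda_i-\lambda_j|,
  \qquad W(\nu)=\sum_i\nu_i\lambda_i .
\end{equation}
We say that a real-valued function $f$, or the corresponding $g$, is of type \rn3 if
\begin{equation} \label{eq:type3}
  g_n^m=f_n^m-\frac L2m(m-1)=an+b+\sup_{[\nu]=m}H_n(\nu)
\end{equation}
holds on $\Z^2$ for some family and some constants $a$, $b$.

\begin{prop} \label{prop:main}
A function $f:\Z^2\to\R$ satisfies (\ref{eq:f}) if and only if it is of type \rn3. If $f$ is a solution with $u_0^0\le L$, the family can be chosen with the following properties.

{\rm(a)} The supremum at $(m,n)$ is attained by a configuration with at most $\max(|m|,|n|)$ nonzero entries.

{\rm(b)} Each mode $i$ is assigned to a site $m$, with at most two modes for each site, so that
\begin{equation} \label{eq:bound}
  |\lambda_i-v_0^m|\le w_0^m+w_1^m+w_0^{m+1}+w_1^{m+1}.
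\end{equation}

{\rm(c)} If $g$ is integer-valued, all $\lambda_i$ and $c_i$ are integers.
\end{prop}

Before the proof, we transform (\ref{eq:type3}) into several other forms. Replacing every $(\lambda_i,c_i)$ by $(\lambda_i+\gamma,c_i+\gamma')$ adds $\gamma mn+\gamma'm$ to $g$ and does not change $u$. For a fixed configuration $\nu^0$ we have
\begin{equation} \label{eq:rebase}
  H_n(\nu^0+\nu)=H_n(\nu^0)+H'_n(\nu),\qquad c'_i=c_i+\sum_j\nu^0_j|\lambda_i-\lambda_j|,
\end{equation}
where $H'$ belongs to the modes $(\lambda_i,c'_i)$ with the signs reversed on the support of $\nu^0$. We call this operation \emph{rebasing at $\nu^0$}. It shifts $m$ by $[\nu^0]$. A shift of $n$ changes only $b$ and the $c_i$. Hence type \rn3 is preserved by translations, and the origin in Proposition~\ref{prop:main} may be moved to any point where $u\le L$.

A finite family can be rebased so that all its signs are $+1$. For such a family $P$ of $M$ modes, a configuration is a subset $I\subset P$. If $\lambda_{i_1}\le\dots\le\lambda_{i_m}$, then $\sum_{k<l}(\lambda_{i_l}-\lambda_{i_k})=\sum_k(2k-m-1)\lambda_{i_k}$. With $\theta_i(x)=c_i+\lambda_ix$, the rearrangement inequality therefore gives
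\begin{equation} \label{eq:UP}
\fl G_n^m[P]:=\max_{|I|=m}H_n(I),\qquad
  H_n(I)=\max_{\pi}\sum_{k=1}^m\theta_{\pi_k}(n-m-1+2k),
\end{equation}
where $\pi$ runs over the orderings of $I$. Thus $G_n^m[P]$ is the ultradiscrete permanent of an $M\times m$ matrix. It is $0$ for $m=0$, and $-\infty$ for $m<0$ or $m>M$.

Next, suppose that the $\lambda_i$ in (\ref{eq:type3}) take finitely many values $\ell_0<\dots<\ell_r$. Then
\begin{equation} \label{eq:levels}
\fl g_n^m=an+b+\max_{k_0+\dots+k_r=m}\Bigl(\sum_{s=0}^r\bigl(B_s(k_s)+\ell_sk_sn\bigr)
  +\sum_{s<t}(\ell_t-\ell_s)k_sk_t\Bigr),
\end{equation}
where $k_s\in\Z$ and $B_s(k)$ is the supremum of $\sum_i\nu_ic_i$ over the configurations of charge $k$ supported on $\{i:\lambda_i=\ell_s\}$. Since $B_s(k)\le g_0^k-b$, the function $B_s$ is finite on an interval containing $0$ and is $-\infty$ elsewhere. Two configurations of charges $k-1$ and $k+1$ become two of charge $k$ when one suitable entry is exchanged, so $B_s$ is concave. The maximum in (\ref{eq:levels}) exists, because each $B_s$ has an affine upper bound and the last sum equals $\sum_{t=1}^r(\ell_t-\ell_{t-1})\xi_t(m-\xi_t)$ with $\xi_t=k_t+\dots+k_r$.

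Conversely, any such concave $B_s$ is realized up to a constant. Take one mode $(\ell_s,B_s(k)-B_s(k-1))$ for each $k$ at which both values are finite, with sign $+1$ for $k\ge1$ and $-1$ for $k\le0$.

Finally, suppose that only $N$ modes, $i=1,\dots,N$, have $\lambda_i\ne0$. All charges occur, so there are infinitely many modes with $\lambda_i=0$ of each sign. Rebasing at a configuration of charge $0$, we may assume $\sigma_1=\dots=\sigma_N=1$. Let $B_*:\Z\to\R$ be the concave function belonging to the value $\lambda=0$. Write $\lambda_i=-\varepsilon_iq_i$ with $q_1\ge\dots\ge q_N>0$, and put
\begin{equation} \label{eq:dict}
\fl p_i=q_i+L,\qquad d_i=c_i-p_i,\qquad B(k)=B_*(k)+\frac L2k(k-1)+b .
\end{equation}
For $\mu_i=\nu_i$ $(1\le i\le N)$ and $k=m-\sum_i\mu_i$ we have
\begin{equation}
\fl k\sum_i\mu_iq_i+\frac L2m(m-1)=\frac L2k(k-1)+(m-1)\sum_i\mu_ip_i-\sum_{i<j}\mu_i\mu_j(q_i+q_j+L).
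\end{equation}
Since $q_i+q_j+L-|\lambda_i-\lambda_j|=A_{ij}$ for $i<j$, (\ref{eq:type3}) becomes
\begin{equation} \label{eq:type1B}
\fl f_n^m=an+\max_{\mu_i=0,1}\Bigl(\sum_{i=1}^N\mu_is_i-\sum_{i<j}\mu_i\mu_jA_{ij}
  +B\Bigl(m-\sum_{i=1}^N\mu_i\Bigr)\Bigr),\quad p_i>L,\quad B''\le L .
\end{equation}
The calculation is reversible, so every function (\ref{eq:type1B}) is of type \rn3. This is type \rn1 with a static background $B$. The corresponding extension of type \rn2 is
\begin{equation} \label{eq:type2B}
  \max_{\rho_i=\pm1}\Bigl(\frac12\omax(\rho_1s_1,\dots,\rho_Ns_N)
  +B\Bigl(m-\sum_{i=1}^N\frac{1+\rho_i}2\Bigr)\Bigr),
\end{equation}
which is Nagai's expression when $B=0$.

The equivalence of (\ref{eq:type1B}) and (\ref{eq:type2B}) follows from the ordering used in \cite[Appendix A]{Nagai}. In (\ref{eq:omax}), a pair in which $i$ precedes $j$ adds $\rho_jA_{ij}$ to $\sum_i\rho_is_i$. Since $A_{ji}\ge A_{ij}>0$ for $i<j$, all pairs are optimized at once by listing the indices with $\rho_i=-1$ in increasing order and then the others in decreasing order. With $\mu_i=(1+\rho_i)/2$, the pair $i<j$ then adds $\mu_iA_{ji}+(1-\mu_i)(2\mu_j-1)A_{ij}$. This is $-2\mu_i\mu_jA_{ij}$ plus an affine function of $\mu$. Hence the two expressions agree after a shift of the $d_i$, up to an affine function of $m$ and $n$.

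\section{Direct proof of solution of type \rn3} \label{sec:direct}
In this section we prove the `if' part of Proposition~\ref{prop:main}. Let $\theta_i(x)$ be an \emph{arbitrary} real matrix with $M$ rows $i$ and with columns $x$. For a finite set $C$ of columns and a set $I$ of $|C|$ rows, define
\begin{equation}
  U_I(C)=\max_{\pi}\sum_{x\in C}\theta_{\pi(x)}(x),\qquad U(C)=\max_IU_I(C),
\end{equation}
where $\pi$ runs over the bijections from $C$ to $I$. We put $U(C)=-\infty$ if $|C|>M$, and write $Cx$ for $C\cup\{x\}$.

\begin{prop} \label{prop:id}
Let $|C|<M$ and let $x$, $y$ be distinct columns outside $C$. Then
\begin{equation} \label{eq:jacobi}
\fl U(Cx)+U(Cy)=\max\Bigl(\max_I\bigl(U_I(Cx)+U_I(Cy)\bigr),\ U(C)+U(Cxy)\Bigr).
\end{equation}
Moreover, for any row sets with $|I|=|C|$ and $|J|=|C|+1$, there is $i\in J\setminus I$ such that
\begin{equation} \label{eq:exU}
  U_{I\cup\{i\}}(Cx)+U_{J\setminus\{i\}}(C)\ge U_I(C)+U_J(Cx).
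\end{equation}
\end{prop}
The inequality (\ref{eq:exU}) and the alternating path argument below are standard for the assignment problem; see \cite{Murota}. The identity (\ref{eq:jacobi}) takes the place of Jacobi's identity for determinants.

\medskip
\pf Regard a bijection $\pi$ as a weighted matching between columns and rows. The union of a red and a blue matching consists of alternating paths and cycles, where a doubled edge counts as a cycle. Exchanging the colours on one path gives two matchings with the same total weight. A column is an end of a path exactly when it is covered once. In each case below we exchange the colours on the path starting at $x$.

For (\ref{eq:exU}), let red and blue attain $U_I(C)$ and $U_J(Cx)$. The path ends at a row $i$, which it enters by a blue edge. Hence $i\in J\setminus I$, and the exchange gives (\ref{eq:exU}).

The left side of (\ref{eq:jacobi}) is clearly at least the first term on the right. If $U(Cxy)$ is finite, let red and blue attain $U(C)$ and $U(Cxy)$. The path enters columns by red edges, so it does not reach $y$. The exchange gives matchings of $Cx$ and $Cy$, and so the left side is at least the second term.

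For the opposite inequality, let red and blue attain $U(Cx)$ and $U(Cy)$, and let $I$ be the red row set. If the path ends at a row, the exchange gives matchings of $C$ and $Cxy$, so the left side is at most the second term. Otherwise the path ends at $y$. The exchange then gives a matching of $Cy$ with row set $I$ and a matching of $Cx$. Both are optimal, since the total weight is unchanged. Thus $I$ is optimal for both $Cx$ and $Cy$, and the left side equals the first term.\epf

Now take $\theta_i(x)=c_i+\lambda_ix$ and $C(m,n)=\{n-m-1+2k:1\le k\le m\}$. By (\ref{eq:UP}), $H_n(I)=U_I(C(m,n))$. For $1\le m\le M$, put $C=C(m-1,n)$, $x=n-m$ and $y=n+m$. Then
\begin{equation}
\fl Cx=C(m,n-1),\qquad Cy=C(m,n+1),\qquad Cxy=C(m+1,n).
\end{equation}
Since $H_{n-1}(I)+H_{n+1}(I)=2H_n(I)$, the identity (\ref{eq:jacobi}) is exactly (\ref{eq:g}) for $G[P]$. For $m=0$ the equation is trivial.

A general family is an increasing union of finite subfamilies. By (\ref{eq:rebase}), the right side of (\ref{eq:type3}) for a finite subfamily is a translate of some $G[P]$ plus an affine function of $n$. It therefore satisfies (\ref{eq:g}) at every point where it is finite. These functions increase to $g$ at each point, so $g$ satisfies (\ref{eq:g}).

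We also record a consequence of (\ref{eq:exU}). Let $n'=n\pm1$. We call the points $(m,n)$ and $(m+1,n')$ \emph{adjacent} and join them by an \emph{edge}. The set $C(m+1,n')$ is $C(m,n)$ with one more column. Hence, in any finite family, for configurations with $[\nu]=m$ and $[\nu']=m+1$ there is $i$ such that $\nu+e_i$ and $\nu'-e_i$ are configurations and
\begin{equation} \label{eq:ex}
  H_{n'}(\nu+e_i)+H_n(\nu'-e_i)\ge H_n(\nu)+H_{n'}(\nu').
\end{equation}

\section{Completeness of solution of type \rn3} \label{sec:general}
In this section we prove the converse. We start from a finite lattice.

\begin{prop} \label{prop:finite}
For any real numbers $g_0^m$, $g_1^m$ $(\alpha\le m\le\beta)$, there is a unique multiset $P=P[\alpha,\beta]$ of $\beta-\alpha$ modes such that
\begin{equation} \label{eq:finite}
  g_n^m=g_0^\alpha+(g_1^\alpha-g_0^\alpha)n+G_n^{m-\alpha}[P]
\end{equation}
for $\alpha\le m\le\beta$ and $n=0,1$. Integer values give integer modes.
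\end{prop}
The existence of a permanent expression on a finite lattice is due to Iwao and Nagai \cite{IN}, who take a limit of the spectral data of a Lax matrix. We also need uniqueness and integrality, so Appendix~A gives an independent proof, together with an algorithm for $P$.

Let $g$ be a solution on $\Z^2$. The right side of (\ref{eq:finite}) satisfies (\ref{eq:g}). By induction on $|n|$, (\ref{eq:finite}) therefore holds whenever $\alpha\le m-|n|$ and $m+|n|\le\beta$. The modes depend on the interval, and their phases may diverge as it grows. We must show that the modes needed at a given point stay bounded in number and in size.

For $K\ge1$, rebase $P[-K,K]$ at a subset attaining the maximum at $(0,0)$, and call the resulting family $S_K$. With $b=g_0^0$ and some constant $a_K$,
\begin{equation}
  g_n^m=a_Kn+b+\max_{[\nu]=m}H_n(\nu)\qquad(|m|+|n|\le K).
\end{equation}
For a configuration of charge $m$, call $g_n^m-a_Kn-b-H_n(\nu)$ its \emph{deficit} at $(m,n)$. Deficits are nonnegative in the above range. The configuration $0$ has deficit $0$ at $(0,0)$, and its deficits at $(0,1)$ and $(0,-1)$ have the sum $w_0^0$. In particular, $a_K$ is bounded.

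We consider sequences indexed by all large $K$. A sequence of modes $i_K\in S_K$ is \emph{bounded} if $\lambda_{i_K}$ and $c_{i_K}$ are bounded. A sequence of configurations is \emph{bounded} if it is a fixed finite sum of terms $\pm e_{i_K}$ formed from bounded sequences of modes.

\begin{prop} \label{prop:limit}
{\rm(i)} Let $\nu_K$ be a bounded sequence of configurations. If the configurations $\nu'_K=\nu_K\pm e_{i_K}$, with a fixed sign, have bounded deficits at a fixed point, then $i_K$ is bounded.

{\rm(ii)} Given countably many bounded sequences of modes, there are a subsequence of $K$, a constant $a$ and a family $S$ of limits of these modes such that
\begin{equation} \label{eq:upper}
  g_n^{[\nu]}-an-b-H_n(\nu)\ge0
\end{equation}
for every $n$ and every configuration $\nu$ of $S$. Each bounded sequence of configurations formed from the given modes defines a configuration of $S$, for which the left side of (\ref{eq:upper}) is the limit of the deficits.
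\end{prop}
\pf (i) Let $(m,n)$ be the point. Then $H_n(\nu'_K)$ is bounded, and $H_{n\pm1}(\nu'_K)$ are bounded above because deficits are nonnegative. Since $H_{n\pm1}=H_n\pm W$, the number $W(\nu'_K)$ is bounded. So is $\lambda_{i_K}=\pm(W(\nu'_K)-W(\nu_K))$. The relation
\begin{equation}
\fl H_n(\nu'_K)-H_n(\nu_K)=\pm\Bigl(c_{i_K}+\lambda_{i_K}n+\sum_j(\nu_K)_j|\lambda_{i_K}-\lambda_j|\Bigr)
\end{equation}
then shows that $c_{i_K}$ is bounded.

(ii) By a diagonal argument, choose a subsequence along which $a_K$ converges to some $a$, and each given sequence has convergent $(\lambda,c)$ and an eventually constant sign. We may also require that any two given sequences are eventually the same element of $S_K$ or eventually different elements. Identify the sequences which are eventually the same, and let $S$ consist of the classes with their limiting modes and signs.

A configuration of $S$ involves finitely many classes. For large $K$ it therefore corresponds to a configuration of $S_K$ with the same charge, and the values of $H_n$ converge. This gives (\ref{eq:upper}). The same correspondence gives the last assertion.\epf

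\noindent\textbf{Proof of the remaining part of Proposition~\ref{prop:main}.} \ The case where $u>L$ at every point is treated in Appendix~B. In the other case we may translate and assume $u_0^0\le L$, that is, $w_0^0=0$.

Number the modes of $S_K$ by $1,\dots,2K$ and put $\omega(\nu)=\sum_i2^i\sigma_i\nu_i$. This linear function is nonnegative and injective on configurations. Among the configurations of deficit $0$ at $(m,n)$, let $\nu_K(m,n)$ be the one with the least $\omega$. Since $w_0^0=0$,
\begin{equation} \label{eq:base}
  \nu_K(0,-1)=\nu_K(0,0)=\nu_K(0,1)=0 .
\end{equation}
Apply (\ref{eq:ex}) to $\nu=\nu_K(m,n)$ and $\nu'=\nu_K(m+1,n')$ at adjacent points. Both $\nu+e_i$ and $\nu'-e_i$ then have deficit $0$, so $\omega(\nu+e_i)\ge\omega(\nu')$ and $\omega(\nu'-e_i)\ge\omega(\nu)$. By linearity these are equalities, and hence
\begin{equation} \label{eq:label}
  \nu_K(m+1,n')=\nu_K(m,n)+e_i .
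\end{equation}
We call $i$ the label of the edge.

Every point $(m,n)$ is joined to one of the three points in (\ref{eq:base}) by a path of at most $\max(|m|,|n|)$ edges. Applying Proposition~\ref{prop:limit}(i) successively along paths from these points, we find that the labels of each fixed edge form a bounded sequence. Apply Proposition~\ref{prop:limit}(ii) to the labels of all edges. We obtain a family $S$ satisfying (\ref{eq:upper}), and configurations $\nu(m,n)$ for which equality holds. They still satisfy (\ref{eq:base}) and (\ref{eq:label}). This proves (\ref{eq:type3}) and (a). Property (c) holds because limits of integers are integers.

To prove (b), compute $\nu(m+1,n)-\nu(m-1,n)$ along the path through $(m,n+1)$ and along the path through $(m,n-1)$. The two paths must carry the same pair of labels. Hence the set of labels between the times $n$ and $n+1$ does not depend on $n$. Every $i\in S$ therefore labels an edge from $(m,n)$ to $(m+1,1-n)$ with $n\in\{0,1\}$. Assign $i$ to one such $m$. Each site receives at most two modes, and
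\begin{equation}
  \lambda_i=W(\nu(m+1,1-n))-W(\nu(m,n)).
\end{equation}
By (\ref{eq:upper}), the number $a+W(\nu(m,n))$ lies in the interval $[g_n^m-g_{n-1}^m,\ g_{n+1}^m-g_n^m]$. This interval has length $w_n^m$, and for $n=0,1$ one of its ends is $g_1^m-g_0^m$. Using this at $m$ and $m+1$ gives (\ref{eq:bound}).\epf

\section{Initial value problem} \label{sec:ivp}
No subsequence is needed if $u_0^m\le L$ at sites arbitrarily far to the left and to the right. Such sites cut the initial values into blocks which can be treated separately.

\begin{prop} \label{prop:block}
Let $f$ be a solution, and let $\dots<m_{-1}<m_0=0<m_1<\cdots$ be sites with $u_0^{m_k}\le L$. Denote the modes of $P_k=P[m_k,m_{k+1}]$ by $(\lambda_i,\tilde c_i)$. Then (\ref{eq:type3}) holds with $a=g_1^0-g_0^0$, $b=g_0^0$ and $S$ the disjoint union of the $P_k$, where for $i\in P_k$
\begin{equation} \label{eq:block}
\eqalign{
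  \sigma_i=+1,\qquad c_i=\tilde c_i-\sum_{0\le l<k}\ \sum_{j\in P_l}|\lambda_i-\lambda_j|\qquad(k\ge0),\\
  \sigma_i=-1,\qquad c_i=\tilde c_i+\sum_{k\le l<0}\ \sum_{j\in P_l}|\lambda_i-\lambda_j|\qquad(k<0).}
\end{equation}
\end{prop}
\pf Let $\alpha<\delta<\beta$ and $u_0^\delta\le L$. Take $I\subset P[\alpha,\beta]$ attaining the maximum in (\ref{eq:finite}) at $(\delta,0)$. Since $w_0^\delta=0$, it also attains the maximum at $(\delta,\pm1)$. Apply (\ref{eq:ex}) along the two zigzag paths between the times $0$ and $1$. For $n=0,1$, the maximum at $(m,n)$ is then attained by a subset of $I$ if $m\le\delta$, and by a superset of $I$ if $m\ge\delta$.

By the uniqueness in Proposition~\ref{prop:finite}, $I=P[\alpha,\delta]$. By the same uniqueness and (\ref{eq:rebase}), the complement of $I$ becomes $P[\delta,\beta]$ when $\sum_{j\in I}|\lambda_i-\lambda_j|$ is added to each $c_i$.

Split $[m_{-K},m_K]$ in this way at $0$ and then at the other $m_k$, and rebase at $P[m_{-K},0]$. The result is the part $-K\le k<K$ of (\ref{eq:block}), with the stated $a$ and $b$. At any fixed point, this part gives $g_n^m$ for all large $K$.\epf

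As an example, take the shock problem $f_0^m=0$, $f_1^m=V|m|$ with $V>0$. Every site is a cut. The block $[m,m+1]$ has the single mode $(V,-Lm)$ for $m\ge0$ and $(-V,-Lm)$ for $m<0$. Using $k$ modes of the first kind and $l$ of the second, we obtain
\begin{equation}
  f_n^m=\max_{k,l\ge0,\ k-l=m}\bigl(Vn(k+l)-(L+2V)kl\bigr).
\end{equation}
The next proposition shows that finitely many variables suffice for all step-like initial values and for all bounded states of the cellular automaton.

\begin{prop} \label{prop:levels}
A solution has the form (\ref{eq:levels}), with finite $r$ and concave $B_s$, in each of the following cases.

{\rm(i)} $u_0^m\le L$ for all large $|m|$, and $v_0^m$ is constant for $m\gg0$ and for $m\ll0$.

{\rm(ii)} $L$, $f_0^m$ and $f_1^m$ are integers, $v_0^m$ is bounded, and $u_0^m$ is bounded above.
\end{prop}
\pf In case (i), (\ref{eq:uv}) gives $w_0^m=w_1^m=0$ for large $|m|$. Translate $m$ so that $u_0^0\le L$. By Proposition~\ref{prop:main}(b), all but finitely many $\lambda_i$ equal one of the two limiting values of $v_0^m$.

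In case (ii), (\ref{eq:uv}) shows that the hypotheses hold at every time. If $u\le L$ at some point, move it to the origin. The $\lambda_i$ are then bounded integers by Proposition~\ref{prop:main}(b) and (c). The remaining case is treated at the end of Appendix~B.\epf

We call a solution \emph{localized} if $v_0^m=0$ and $u_0^m\le L$ for all large $|m|$. This does not require $u_0^m$ to decay.

\begin{prop} \label{prop:local}
The localized solutions are exactly the functions (\ref{eq:type1B}). The number $N$, the multiset of triples $(p_i,\varepsilon_i,d_i)$, the constant $a$ and the background $B$ are uniquely determined by $f$.
\end{prop}
\pf By Proposition~\ref{prop:main}(b), a localized solution has a family with finitely many $\lambda_i\ne0$. Hence it has the form (\ref{eq:type1B}).

Conversely, consider (\ref{eq:type1B}) for fixed $n$. Changing one $\mu_i$ from $0$ to $1$ changes the argument of the maximum by $p_im-B(k)+B(k-1)+O(1)$, where $k=m+O(1)$. Since $B(k)-B(k-1)-Lk$ is nonincreasing and $p_i>L$, this change tends to $\pm\infty$ as $m\to\pm\infty$. The maximum is therefore attained at
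\begin{equation} \label{eq:far}
  \mu=(0,\dots,0)\quad(m\ll0),\qquad \mu=(1,\dots,1)\quad(m\gg0).
\end{equation}
Thus $f$ is localized, and $a=f_1^m-f_0^m$ for $m\ll0$.

Let $K$ be large, $|m|\le K$ and $n=0,1$. By (\ref{eq:far}), the maximizing $k=m-\sum_i\mu_i$ satisfies $-K\le k\le K-N$. Hence, in the notation of (\ref{eq:dict}), the modes $(\lambda_i,c_i-Kq_i)$ for $1\le i\le N$ and $(0,B_*(k)-B_*(k-1))$ for $-K<k\le K-N$ satisfy (\ref{eq:finite}) on $[-K,K]$. They form $P[-K,K]$ by Proposition~\ref{prop:finite}. Comparing two expressions of $f$ at the same $K$, we see that $N$ and the triples agree.

For fixed $m$ and $n\to+\infty$, the maximum is attained by taking $\mu_i=1$ exactly when $\varepsilon_i=-1$. If there are $N_-$ such indices, $f_n^m$ then determines $B(m-N_-)$.\epf

For a localized solution, all but finitely many blocks in Proposition~\ref{prop:block} can be taken of length one, with $\lambda=0$. The solitons are therefore found in finitely many steps. For example, let $f_0^m=f_1^m=p\max(0,m-1)$ with $q=p-L>0$. Appendix~A gives $P[0,2]=\{(q,-q),(-q,0)\}$, and (\ref{eq:block}) and (\ref{eq:dict}) give
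\begin{equation}
\fl s_1=p(m-1)+q(n-1),\qquad s_2=p(m-1)-qn,\qquad B(k)=-p\max(0,k).
\end{equation}
The single peak of height $p$ emits two solitons and leaves a static value $u=-p$ behind. So nonnegative initial values need not give a solution of type \rn1 or \rn2. The exact range of these types is as follows.

\begin{prop} \label{prop:nagai}
A solution $u$ to (\ref{eq:u}) is given by a solution of type \rn1, or equivalently of type \rn2, if and only if $u_0^m$ and $u_1^m$ have finite support and $u_n^m\ge0$ for all $m$ and $n$.
\end{prop}
\pf The conditions are necessary, since (\ref{eq:type1}) is a maximum of finitely many affine functions.

Assume the conditions. By (\ref{eq:u}), $\sum_mu_n^m$ is an affine function of $n\in\Z$. It is nonnegative and hence constant. By (\ref{eq:uv}), $v_0^m$ then takes one value $\gamma$ for all large $|m|$. After subtracting $\gamma mn$, the solution $f$ is localized and has the form (\ref{eq:type1B}). By (\ref{eq:far}), $B''$ has finite support. The limit $n\to+\infty$ used above shows that $B''\ge0$.

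We claim that $B$ is, up to an affine function, a solution (\ref{eq:type1}) with all $p_j\le\max B''\le L$. We use induction on the size of the support of $B''$, the empty case being trivial. Let $p=B''(\delta)$ be the maximum of $B''$. Delete this entry and shift the later entries one site to the left. By the induction hypothesis, the new sequence is $\tilde B''$ for a solution $\tilde B$ of type \rn1 with all $p_j\le p$. Then
\begin{equation} \label{eq:static}
  \max\bigl(\tilde B(m),\ pm+d+\tilde B(m-1)\bigr)
\end{equation}
is of type \rn1 with one more soliton. The second argument minus the first is nondecreasing in $m$, since $\tilde B''\le p$. Choose $d$ so that this difference vanishes at $m=\delta$. The second difference of (\ref{eq:static}) is then $\tilde B''(m)$ for $m<\delta$, $p$ for $m=\delta$, and $\tilde B''(m-1)$ for $m>\delta$. This is $B''$, which proves the claim.

Substitute this expression of $B$ into (\ref{eq:type1B}). The shift of its argument produces the terms $-\mu_i\mu_jp_j$, and $p_j=A_{ij}$ because $q_j=0$. We obtain (\ref{eq:type1}) up to an affine function and a shift of the $d_i$.\epf

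\section{Conclusion} \label{sec:conc}
We have shown that (\ref{eq:type3}) is the general solution to the ultradiscrete Toda equation on $\Z^2$. It reduces to a maximum over finitely many integer variables for step-like and for bounded integer initial values. For localized initial values it reduces to type \rn1 or \rn2 with a unique background. The original types \rn1 and \rn2 give exactly the finitely supported solutions which are nonnegative at all times.

Two questions remain. Outside the range of Proposition~\ref{prop:block}, our family is obtained from a subsequence, and we do not claim that it is unique. It would be useful to have a canonical choice for every solution. We also do not know whether a formula of the same generality holds for the discrete Toda equation before the ultradiscrete limit.

\appendix
\section{Proof of Proposition~\ref{prop:finite}}
The procedure below is a real-valued analogue of the `10-elimination' for the box and ball system \cite{MIT}. The recursion (\ref{eq:vertex}) is analogous to Nakata's vertex operator \cite{Nakata09}.

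Translating $m$ and subtracting an affine function of $n$, we may assume $\alpha=0$, $\beta=M$ and $g_0^0=g_1^0=0$. Extend the given values to a function $h_n^m$ for all $n$ by (\ref{eq:g}), with $h_n^{-1}=h_n^{M+1}=-\infty$. Then $h_n^0=0$ for all $n$. By Section~\ref{sec:direct}, (\ref{eq:finite}) is equivalent to $h=G[P]$. Define $z=(z_1,\dots,z_{2M})$ by
\begin{equation} \label{eq:z}
  z_{2m-1}=h_m^m-h_{m-1}^{m-1},\qquad z_{2m}=h_{m+1}^m-h_m^{m-1}\qquad(1\le m\le M).
\end{equation}

The sequence $z$ gives $h$ on the diagonals $n-m=0$ and $n-m=1$. Two consecutive diagonals determine the next one by (\ref{eq:g}), taken in the order $m=0,\dots,M$. They determine the previous one in the order $m=M,\dots,0$. Hence $z$ determines $h$. Writing $z[P]$ for the sequence belonging to $G[P]$, it is enough to show that $P\mapsto z[P]$ is a bijection from multisets of $M$ modes to $\R^{2M}$.

\begin{prop} \label{prop:insert}
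Let $P$ consist of $P'$ and one more mode $(\lambda,c)$, where $\lambda\ge\lambda_i$ for all $i\in P'$. Then the sequence $z_j[P]-j\lambda$ is nonincreasing, and it is obtained from the sequence $z_j[P']-j\lambda$ by inserting two adjacent copies of $c$. In particular, $\max_j(z_{j+1}[P]-z_j[P])=\lambda$.
\end{prop}
\pf Adding $\gamma$ to all $\lambda_i$ adds $\gamma mn$ to $G$ and $j\gamma$ to $z_j$, so we may assume $\lambda=0$. We use induction on the number of modes. For empty $P'$ we have $z[P]=(c,c)$. Otherwise, the last assertion for $P'$ shows that $z[P']$ is nonincreasing.

Since $|\lambda-\lambda_i|=-\lambda_i$ on $P'$, (\ref{eq:H}) gives
\begin{equation} \label{eq:vertex}
  G_n^m[P]=\max\bigl(G_n^m[P'],\ c+G_{n-1}^{m-1}[P']\bigr).
\end{equation}
Here $G_m^m[P']$ is the sum of the $m$ largest odd-numbered entries of $z[P']$. By (\ref{eq:vertex}), $G_m^m[P]$ is the sum of the $m$ largest numbers among those entries and $c$. So $c$ is inserted into the odd-numbered subsequence at its sorted position. The diagonal $n=m+1$ gives the same result for the even-numbered subsequence. Inserting the pair $(c,c)$ into $z[P']$ at its sorted position has exactly these two effects.\epf

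For a given $z$, choose $k$ maximizing $z_{k+1}-z_k$ and put
\begin{equation} \label{eq:algo}
\fl \lambda=z_{k+1}-z_k,\qquad c=z_k-k\lambda,\qquad
  z'_j=\cases{z_j & ($j<k$) \\ z_{j+2}-2\lambda & ($k\le j\le2M-2$).}
\end{equation}
The sequence $z_j-j\lambda$ is nonincreasing, and $z'_j-j\lambda$ is obtained from it by deleting two adjacent copies of $c$. By induction, $z'=z[P']$ for some $P'$. All differences $z'_{j+1}-z'_j$ are at most $\lambda$, so $\lambda_i\le\lambda$ on $P'$ by Proposition~\ref{prop:insert}. The same proposition shows that adding $(\lambda,c)$ to $P'$ gives $z[P]=z$. This proves existence. Repeating (\ref{eq:algo}) $M$ times computes $P$, and no division occurs, so integer values give integer modes.

For uniqueness, note that $z[P]$ determines $\lambda=\max_i\lambda_i$. Let $Q$ consist of the modes with $\lambda_i<\lambda$. The sequence $z_j[Q]-j\lambda$ is strictly decreasing, and $z_j[P]-j\lambda$ is obtained from it by inserting pairs. If a number $c$ occurs $t$ times in $z_j[P]-j\lambda$, the mode $(\lambda,c)$ therefore occurs $\lfloor t/2\rfloor$ times in $P$. This determines the modes outside $Q$ and the sequence $z[Q]$. Induction completes the proof.\hfill$\Box$

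\section{Solutions with $u>L$ at every point}
We complete the proof of Proposition~\ref{prop:main} in five steps. Steps 1--4 prepare special solutions, from which Step 5 builds the given one.

\medskip\noindent\textbf{Step 1.} \emph{A solution with $\inf w_n^m=0$ is of type \rn3, and its $\lambda_i$ are limits of values of $\lambda$ in the multisets $P[\alpha,\beta]$.}

Call a point even or odd according to the parity of $m+n$. Translating $m$ if necessary, we may assume that the infimum over the even points is $0$. We use the families $S_K$ of Section~\ref{sec:general}. Apply (\ref{eq:ex}) to a given configuration and one of deficit $0$ at an adjacent point. This shows that any configuration can be carried to an adjacent point by changing one entry, without increasing its deficit.

For each even point $(m,n)$, carry the configuration $0$ from the origin to $(m,n)$ along a fixed path. The result has deficit $0$ there. Its deficits at $(m,n\pm1)$ are nonnegative with sum $w_n^m$. Carry it from $(m,n+1)$ to each odd point along a fixed path. Its deficit stays at most $w_n^m$.

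Countably many sequences of modes occur, and they are bounded by Proposition~\ref{prop:limit}(i). For the family given by Proposition~\ref{prop:limit}(ii), the left side of (\ref{eq:upper}) has infimum $0$ at every point. This is (\ref{eq:type3}).

\medskip\noindent\textbf{Step 2.} \emph{If $\phi''\ge0$, then $g_n^m=\phi(m+n)$ is a solution, and all modes of its multisets $P[\alpha,\beta]$ have $\lambda_i\ge0$.}

Equation (\ref{eq:g}) is immediate, with $w_n^m=\phi''(m+n)$. In the rest of this step, $u$, $v$ and $w$ refer to the right side of (\ref{eq:finite}), for which $w=0$ at the two end sites. We show that
\begin{equation} \label{eq:inv}
  v_n^m\ge w_n^{m+1}\qquad(\alpha\le m<\beta)
\end{equation}
for all $n\le0$. It holds for $n=0$ because $v_0^m=\phi''(m+1)$. If it holds for $n$, then (\ref{eq:uv}) gives $v_{n-1}^m\ge w_n^m\ge0$. For $m+1<\beta$ it also gives
\begin{equation}
  v_{n-1}^m-(u_{n-1}^{m+1}-L)=v_{n-1}^{m+1}-(u_n^{m+1}-L)\ge0 .
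\end{equation}
Hence (\ref{eq:inv}) holds for $n-1$. Finally, $v_n^\alpha=G_{n+1}^1[P]-G_n^1[P]$ equals $\min_i\lambda_i$ for $n\ll0$, so this minimum is nonnegative.

\medskip\noindent\textbf{Step 3.} \emph{Let $\phi(m+n)$ be of type \rn3 with a family $S^+$ in which all $\lambda_i\ge0$, and $\psi(m-n)$ with a family $S^-$ in which all $\lambda_i\le0$. Then their sum is of type \rn3 with the same values $\lambda_i$.}

Let $a_\pm$, $b_\pm$ be the constants in the two expressions. For configurations $\nu^\pm$ of $S^\pm$ with charges $m_\pm$, (\ref{eq:H}) gives
\begin{equation}
  H_n(\nu^++\nu^-)=H_{n+m_-}(\nu^+)+H_{n-m_+}(\nu^-).
\end{equation}
For fixed $m_\pm$ with $m_++m_-=m$, the supremum is
\begin{equation}
\fl \phi(m+n)+\psi(m-n)-a_+(n+m_-)-a_-(n-m_+)-b_+-b_- .
\end{equation}
Add $a_+$ to each $c_i$ in $S^-$ and subtract $a_-$ from each $c_i$ in $S^+$. The supremum then does not depend on how $m$ is split, and the assertion follows.

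\medskip\noindent\textbf{Step 4.} \emph{If $\phi''\ge0$, then $\phi(m+n)$ is of type \rn3 with all $\lambda_i\ge0$.}

Put $\kappa=\inf\phi''$, $\eta(x)=\kappa x(x+1)/2$ and $\phi_1=\phi-\eta$. Steps 1 and 2 prove the assertion for $\phi_1$. If $\kappa>0$, then
\begin{equation}
  \eta(m-n)=\max_{k\in\Z}\bigl(\kappa k-2\kappa kn+2\kappa k(m-k)\bigr),
\end{equation}
where the maximum is attained when $2k$ is $m-n$ or $m-n+1$. This has the form (\ref{eq:levels}) with $\ell_0=-2\kappa$ and $\ell_1=0$. By Step 3, $\phi_1(m+n)+\eta(m-n)$ is of type \rn3 with all $\lambda_i\ge-2\kappa$. Adding $\eta(m+n)-\eta(m-n)=2\kappa mn+\kappa n$ raises every $\lambda_i$ by $2\kappa$ and gives $\phi(m+n)$.

\medskip\noindent\textbf{Step 5.} \emph{A solution with $u>L$ at every point is of type \rn3.}

In this case (\ref{eq:g}) is the linear equation $g_{n+1}^m+g_{n-1}^m=g_n^{m+1}+g_n^{m-1}$. Solving it separately on the even and the odd points gives $g_n^m=\phi(m+n)+\psi(m-n)$, where $\phi''(x)+\psi''(y)>0$ whenever $x\equiv y$ (mod 2). In particular, the infima of $\psi''$ on the even and on the odd integers are finite.

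Choose $\chi(y)=\gamma y^2+\gamma'(-1)^y$ so that $\chi''$ takes these two values on the respective parity classes. Since $\chi(m-n)=\chi(m+n)-4\gamma mn$,
\begin{equation}
  g_n^m=-4\gamma mn+(\phi+\chi)(m+n)+(\psi-\chi)(m-n).
\end{equation}
Both $\phi+\chi$ and $\psi-\chi$ have nonnegative second differences. Apply Step 4 to the first, and Step 4 with $n$ replaced by $-n$ to the second. Step 3 and a common shift of the $\lambda_i$ show that $g$ is of type \rn3. This completes the proof of Proposition~\ref{prop:main}.

\medskip
Suppose in addition that the hypotheses of Proposition~\ref{prop:levels}(ii) hold. Then $\phi$ and $\psi$ can be taken integer-valued. The second differences of $\phi+\chi$ and $\psi-\chi$ at $m$ are nonnegative integers with sum $u_0^m-L$, so they are bounded. In each use of Step 4, $\phi_1''$ is therefore bounded and vanishes somewhere, and $\phi_1$ is integer-valued up to an affine function. We can then use the construction of Section~\ref{sec:general} in place of Step 1. Its $\lambda_i$ are nonnegative by Step 2 and take finitely many values by Proposition~\ref{prop:main}(b) and (c). Steps 3--5 keep the number of values finite, which completes the proof of Proposition~\ref{prop:levels}.\hfill$\Box$

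\section*{References}
\begin{thebibliography}{99}
\bibitem{TTMS} Tokihiro T, Takahashi D, Matsukidaira J and Satsuma J 1996 From soliton equations to integrable cellular automata through a limiting procedure {\it Phys. Rev. Lett.} {\bf 76} 3247
\bibitem{Hirota77} Hirota R 1977 Nonlinear partial difference equations II. Discrete-time Toda equation {\it J. Phys. Soc. Japan} {\bf 43} 2074
\bibitem{MSTTT} Matsukidaira J, Satsuma J, Takahashi D, Tokihiro T and Torii M 1997 Toda-type cellular automaton and its $N$-soliton solution {\it Phys. Lett.} A {\bf 225} 287
\bibitem{Nagai} Nagai H 2008 A new expression of soliton solution to the ultradiscrete Toda equation, arXiv:0804.2324
\bibitem{TH} Takahashi D and Hirota R 2007 Ultradiscrete soliton solution of permanent type {\it J. Phys. Soc. Japan} {\bf 76} 104007
\bibitem{NT} Nagai H and Takahashi D 2010 Ultradiscrete Pl\"ucker relation specialized for soliton solutions, arXiv:1012.2428
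\bibitem{Hirota09} Hirota R 2009 New solutions to the ultradiscrete soliton equations {\it Stud. Appl. Math.} {\bf 122} 361
\bibitem{IN} Iwao S and Nagai H 2017 The discrete Toda equation revisited: dual $\beta$-Grothendieck polynomial, ultradiscretization, and static solitons, arXiv:1708.09814
\bibitem{IT} Inoue R and Takenawa T 2008 A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice, arXiv:0806.3318; 2009 Tropical Jacobian and the generic fiber of the ultra-discrete periodic Toda lattice are isomorphic, arXiv:0902.0448
\bibitem{WNSRG} Willox R, Nakata Y, Satsuma J, Ramani A and Grammaticos B 2010 Solving the ultradiscrete KdV equation {\it J. Phys. A: Math. Theor.} {\bf 43} 482003
\bibitem{NGW} Nimmo J J C, Gilson C R and Willox R 2019 Darboux dressing and undressing for the ultradiscrete KdV equation, arXiv:1903.07315
\bibitem{Nakata13} Nakata Y 2013 Solutions to the ultradiscrete KdV equation expressed as the maximum of a quadratic function, arXiv:1302.1927
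\bibitem{Speyer} Speyer D E 2007 Perfect matchings and the octahedron recurrence {\it J. Algebraic Combin.} {\bf 25} 309
\bibitem{KT} Kamioka S and Takagaki T 2013 Combinatorial expressions of the solutions to initial value problems of the discrete and ultradiscrete Toda molecules, arXiv:1303.4173
\bibitem{CST} Croydon D A, Sasada M and Tsujimoto S 2020 Bi-infinite solutions for KdV- and Toda-type discrete integrable systems based on path encodings, arXiv:2011.00690
\bibitem{FNRW} Ferrari P A, Nguyen C, Rolla L T and Wang M 2021 Soliton decomposition of the box-ball system {\it Forum Math. Sigma} {\bf 9} e60
\bibitem{ABFG} Armend\'ariz I, Blanc P, Ferrari P A and Gabrielli D 2026 Slot decomposition of continuous box-ball systems, arXiv:2606.20948
\bibitem{Murota} Murota K 2003 {\it Discrete Convex Analysis} (Philadelphia: SIAM)
\bibitem{MIT} Mada J, Idzumi M and Tokihiro T 2008 The box-ball system and the $N$-soliton solution of the ultradiscrete KdV equation {\it J. Phys. A: Math. Theor.} {\bf 41} 175207
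\bibitem{Nakata09} Nakata Y 2009 Vertex operator for the ultradiscrete KdV equation {\it J. Phys. A: Math. Theor.} {\bf 42} 412001
\end{thebibliography}
\end{document}
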